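\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sm}{\mathrm{Sim}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sd}{\,\triangle\,}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}

\title{A Short Proof of the Haagerup Property\\ for Groups of Local Similarities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short, self-contained proof is given of B.~Hughes's theorem that locally finitely determined groups of local similarities on compact ultrametric spaces have the Haagerup property. The group acts by composition on a set of functions, and properness comes from the pigeonhole principle and compactness. Neither the quotient construction nor the theory of maximum regions in the original proof is needed.
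\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this note is a theorem of B.~Hughes \cite{Hug}, which extends D.~Farley's result \cite{Far} on Thompson's group $V$ to a large class of groups acting on compact ultrametric spaces.

Recall that the \emph{Haagerup property} for a countable discrete group $\Gamma$ asks for an action by affine isometries on a Hilbert space in which each bounded set $D$ meets $gD$ for only finitely many $g\in\Gamma$. A general reference is Cherix, Cowling, Jolissaint, Julg, and Valette \cite{CCJJV}. The other terms in the following statement are defined in Section~\ref{sec:background}.

\begin{theorem}[Hughes {\cite[Theorem 1.1]{Hug}}]\label{thm:main}
Every locally finitely determined group of local similarities on a compact ultrametric space is countable and has the Haagerup property.
\end{theorem}

The proof given here starts from the definitions and quotes no other result. Its plan is that of Farley and Hughes: find a \emph{zipper}, that is, a subset $Z$ of a $\Gamma$-set for which $|gZ\sd Z|$ is finite and tends to infinity with $g$. The standard passage from a zipper to a Hilbert space is recalled in Section~\ref{sec:zipper}. The simplifications are in Section~\ref{sec:construction}, and there are two of them.

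The first concerns the $\Gamma$-set. Hughes uses equivalence classes of locally determined embeddings of balls. We fix one ball of each similarity type and use \emph{all} functions from these balls to the space. There is then no equivalence relation, and there is nothing to check about the action.

The second concerns the two zipper conditions. Hughes derives both from the maximum regions and maximum partitions of group elements. He constructs these, compares them for $g$ and $g^{-1}$, counts the elements with prescribed partitions, and describes $gZ\sd Z$ in their terms \cite[Lemmas 3.7, 3.9--3.11, 6.2, 6.3, 6.5]{Hug}. We use none of this. If $g$ is badly behaved on at most $n$ balls, then it is well behaved on the smallest of any $n+1$ balls about a point, and that ball does not depend on $g$. Compactness then gives a finite stock of maps from which all such $g$ are assembled. Countability, a separate lemma in \cite{Hug}, is a by-product.

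Hughes's argument is the closest earlier work, and Remark~\ref{rem:comparison} describes what is retained from it. Matui \cite[Section 6.3]{Mat} adapted it to topological full groups of shifts of finite type. Farley \cite{Far25} constructed explicit CAT($0$) cubical complexes on which the groups of Theorem~\ref{thm:main} act with finite stabilizers. When there are finitely many similarity types of balls, Bodart, D'Angeli, Perego, and Rodaro \cite[Section 3.2]{BDPR} embed the groups in $V$, which reduces that case to \cite{Far}. For zippers in general, under the name of proper commensurating actions, see Cornulier \cite{Cor}.

\section{Ultrametric spaces and similarity structures}
\label{sec:background}

This section fixes the terminology, which is that of \cite{Hug}, and records the one fact about balls that is needed.

Throughout, $(X,d)$ is a nonempty compact metric space that is \emph{ultrametric}: $d(x,z)\le\max\{d(x,y),d(y,z)\}$ for all $x,y,z$. A \emph{ball} is a subset of the form $\{y\in X \mid d(x,y)\le r\}$ with $r>0$. Each point of a ball can serve as its center. Hence balls are open, and two balls that meet are nested.

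\begin{lemma}\label{lem:cover}
Every cover of $X$ by balls contains a finite partition $\cP$ of $X$. Each ball is either a union of members of $\cP$ or a proper subset of one member.
\end{lemma}

\begin{proof}
Let $\cP$ be a minimal finite subcover. No member contains another, so the members are disjoint. A ball that is not a proper subset of a member contains every member it meets.
\end{proof}

A \emph{similarity} is a map that multiplies all distances by one positive constant. We identify maps with their graphs, so a map onto a ball is also a map into $X$.

\begin{definition}\label{def:sim}
A \emph{finite similarity structure} on $X$ consists of finite, possibly empty, sets $\sm(A,B)$ of similarities from $A$ onto $B$, one set for each pair of balls $A,B$, subject to two requirements.
\begin{enumerate}
\item These maps include the identity of every ball, and they are closed under inverses and under composition $\sm(B,C)\times\sm(A,B)\to\sm(A,C)$.
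\item If $h\in\sm(A,B)$ and $A'\subseteq A$ is a ball, then $hA'$ is a ball and $h|A'\in\sm(A',hA')$.
\end{enumerate}
\end{definition}

\begin{definition}
A ball $B$ is a \emph{region} for a homeomorphism $g$ of $X$ if $gB$ is a ball and $g|B\in\sm(B,gB)$. A group $\Gamma$ of homeomorphisms of $X$ is \emph{locally determined} by $\sm$ if the regions for each $g\in\Gamma$ cover $X$. A \emph{locally finitely determined group of local similarities} is a group that is locally determined by some finite similarity structure.
\end{definition}

By Definition~\ref{def:sim}, a ball inside a region for $g$ is a region for $g$, and if $C$ is a region for $g^{-1}$, then $g^{-1}C$ is a region for $g$.

\section{Zipper actions}
\label{sec:zipper}

The criterion in this section is well known; see \cite[Theorem 5.3]{Hug} and \cite{Cor}, and also \cite[Proposition 7.5.1]{CCJJV} for a more general form. The proof is included so that the note is self-contained.

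\begin{definition}\label{def:zipper}
Let a group $\Gamma$ act on a set $\E$. A subset $Z\subseteq\E$ is a \emph{zipper} if
\begin{enumerate}
\item[(Z1)] $gZ\sd Z$ is finite for each $g\in\Gamma$, and
\item[(Z2)] for each integer $n\ge0$, only finitely many $g\in\Gamma$ have $|gZ\sd Z|\le n$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:criterion}
A group that has a zipper is countable and has the Haagerup property.
\end{theorem}

\begin{proof}
By (Z1) and (Z2), $\Gamma$ is a countable union of finite sets. It acts linearly on the real functions on $\E$ by $(g\varphi)(e)=\varphi(g^{-1}e)$, preserving $\ell^2(\E)$ and its norm. The characteristic function $\chi_Z$ satisfies $\|g\chi_Z-\chi_Z\|_2^2=|gZ\sd Z|<\infty$. Thus $\Gamma$ acts isometrically on the affine Hilbert space $\chi_Z+\ell^2(\E)$. If $\varphi$ and $g\varphi$ both lie within distance $r$ of $\chi_Z$, then $\|g\chi_Z-\chi_Z\|_2\le2r$. By (Z2), this is possible for only finitely many $g$.
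\end{proof}

\section{The main construction}
\label{sec:construction}

Throughout this section, $\Gamma$ is locally determined by a finite similarity structure $\sm$ on $X$. In view of Theorem~\ref{thm:criterion}, it remains to produce a zipper.

Say that balls $A$ and $B$ have the same \emph{type} if $\sm(A,B)\ne\emptyset$. Choose one ball of each type, and call the chosen balls \emph{models}. Put
\[
\E=\{\text{all functions from a model to }X\},\qquad
Z=\bigcup_{M\text{ a model},\ B\text{ a ball}}\sm(M,B)\ \subseteq\ \E .
\]
The group $\Gamma$ acts on $\E$ by composition, $gf=g\circ f$. Call the elements of $Z$ \emph{charts}. The charts with image $B$ form the set $\sm(M,B)$, where $M$ is the model of the type of $B$. So every ball is the image of at least one chart, and of only finitely many.

If $z$ is a chart with image $B$ and $g\in\Gamma$, then the identities $gz=(g|B)\circ z$ and $g|B=(gz)\circ z^{-1}$ show that $gz$ is a chart if and only if $B$ is a region for $g$. In other words,
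\begin{equation}\label{eq:key}
Z\setminus g^{-1}Z=\{\text{charts whose image is not a region for }g\}.
\end{equation}

\begin{lemma}\label{lem:one}
The set $Z$ satisfies {\rm(Z1)}.
\end{lemma}

\begin{proof}
Let $g\in\Gamma$. By Lemma~\ref{lem:cover}, $X$ has a finite partition into regions for $g$. A ball that is not a region for $g$ lies in no member of this partition, so it is a union of members. There are only finitely many such balls, and so \eqref{eq:key} is finite. As this holds for every $g\in\Gamma$, both $Z\setminus gZ$ and $gZ\setminus Z=g(Z\setminus g^{-1}Z)$ are finite.
\end{proof}

\begin{lemma}\label{lem:two}
The set $Z$ satisfies {\rm(Z2)}.
\end{lemma}

\begin{proof}
Let $S=\{g\in\Gamma \mid |gZ\sd Z|\le n\}$, and note that $S=S^{-1}$. By \eqref{eq:key}, for each $g\in S$ at most $n$ balls fail to be regions for $g$.

Given $x\in X$, choose $n+1$ distinct balls containing $x$, or all balls containing $x$ if there are fewer. Each $g\in S$ has a region among them, so the smallest of them is a region for \emph{every} $g\in S$. By Lemma~\ref{lem:cover}, $X$ has a finite partition $\cP$ into such common regions. Let $\cU$ be the set of balls that contain a member of $\cP$. By the same lemma these balls are unions of members of $\cP$, so $\cU$ is finite. Hence so is
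\[
T=\bigcup_{U,U'\in\cU}\sm(U,U').
\]

Now let $g\in S$ and $x\in X$, and take $B,C\in\cP$ with $x\in B$ and $gx\in C$. Both $B$ and $g^{-1}C$ are regions for $g$ containing $x$. The larger of the two, $R$, satisfies $R\supseteq B$ and $gR\supseteq C$, so $g|R\in T$. Thus the graph of each $g\in S$ is a union of graphs of members of $T$, and $|S|\le2^{|T|}$.
\end{proof}

Lemmas~\ref{lem:one} and \ref{lem:two} show that $Z$ is a zipper, and Theorem~\ref{thm:main} is proved.

\begin{example}[Thompson's group $V$]
Let $X$ be the space of infinite binary words. Its balls are the sets $wX$, where $w$ is a finite word. Let $\sm(vX,wX)$ consist of the single map $vx\mapsto wx$. The largest group locally determined by this structure is $V$. There is only one type of ball, and $X$ can be taken as the model. Then $\E$ is the monoid of all functions $X\to X$, on which $V$ acts by left multiplication, and the zipper is the free submonoid generated by $x\mapsto0x$ and $x\mapsto1x$.
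\end{example}

\begin{remark}\label{rem:comparison}
The zipper of \cite{Hug} has one element for each ball, and $Z$ maps onto it, finite-to-one, by sending a chart to its image. Allowing these finite multiplicities is what removes the quotient. The quantity being measured, namely the number of balls that are not regions, is therefore Hughes's. So is the idea of proving (Z2) through a partition common to all elements of $S$. In \cite[Lemma 6.5]{Hug} that partition is assembled from the maximum regions of those elements, and finiteness is then deduced from the earlier counts of elements with given maximum partitions. Here the partition is chosen without looking at the elements of $S$, and the ball $R=B\cup g^{-1}C$ replaces those counts.
\end{remark}

\end{document}
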